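\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,indentfirst}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\y}{{\mathbf y}}
\newcommand{\vv}{{\mathbf v}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\g}{{\mathcal G}}

\begin{document}

\title{Short proofs in max-norm Ramsey theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\chi(\R^n_\infty,\M)$ be the least number of colours in a colouring of $\R^n$ that has no monochromatic max-norm isometric copy of $\M$. Frankl, Kupavskii, and Sagdeev found the exponential growth rate of this number for every finite $\M\subset\R$. We give a short self-contained proof of their theorem, which determines $\chi(\R^n_\infty,\M)$ up to a factor of $O(n\log n)$. We also give one-page proofs of their two other principal results, on products of arithmetic progressions and on infinite geometric progressions, with somewhat better bounds.
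\end{abstract}

\section{Introduction}

Nelson's question about the chromatic number of the plane asks how many colours it takes to avoid a monochromatic pair of points at distance one; see \cite{Soifer} for its history. Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer, and Straus \cite{E1,E2} replaced the pair by an arbitrary configuration and the plane by a Euclidean space of growing dimension. They showed that a bounded number of colours suffices to avoid a given triple of collinear points, and that two colours suffice to avoid a given infinite set. Both statements fail in the maximum norm.

We write $\R^n_\infty$ for $\R^n$ with the norm $\|\x\|=\max_i|x_i|$, and all distances below refer to this norm. A \emph{copy} of a metric space $\M$ is a subset isometric to $\M$, and a set is \emph{$\M$-free} if it contains no copy. The \emph{chromatic number} $\chi(\R^n_\infty,\M)$ is the least number of $\M$-free sets that cover $\R^n$. We put $[k]=\{1,\dots,k\}$ and $[k]_0=\{0,\dots,k\}$.

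Kupavskii and Sagdeev \cite{KS} proved that $\chi(\R^n_\infty,\M)$ is exponential in $n$ whenever $2\le|\M|<\infty$. Frankl, Kupavskii, and Sagdeev \cite{FKS} then determined the base of the exponent for all finite subsets of the line. They did the same for products of arithmetic progressions, and they found an infinite $\M$ whose chromatic number is unbounded in $n$ (see also \cite{KSF}). The purpose of this paper is to prove these three theorems more simply. The proofs use no outside results.

\section{Results}

We state the three theorems in turn. After each one we say which parts of the argument come from earlier work and which parts have changed.

\subsection{Batons}

A \emph{baton} is a set of reals $\B=\{\sigma_0,\dots,\sigma_k\}$ with $0=\sigma_0<\dots<\sigma_k$ and $k\ge1$. Fix a finitely generated subgroup $\Gamma\subset\R$ that contains $\B$ and an isomorphism $\varphi:\Gamma\to\Z^t$, and let $S=\varphi(\B)$. As in \cite{FKS}, a set $A\subset\Z^t$ is \emph{$S$-tr-free} if it contains no set of the form $v+S$ or $v-S$. Let $d(\Z^t,S)$ be the supremum of the upper densities
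\[
\limsup_{R\to\infty}\frac{|A\cap[-R,R]^t|}{(2R+1)^t}
\]
of such sets. Our main goal is the following theorem.

\begin{Theorem}\label{th:baton}
Put $d=d(\Z^t,S)$. There is a constant $C=C(S)$ such that for all $n\in\N$,
\[
d^{-n}\le\chi(\R^n_\infty,\B)\le Cn\ln(n+1)\,d^{-n}.
\]
In particular, $\chi(\R^n_\infty,\B)=(d^{-1}+o(1))^n$ as $n\to\infty$.
\end{Theorem}

For an integer baton and $\Gamma=\Z$, the last assertion is \cite[Theorem~2]{FKS}. For an arbitrary baton and the group that it generates, it is \cite[Theorem~21]{FKS}.

The only earlier proof we know is the one in \cite{FKS}. It applies Dilworth's theorem inside an induction on the dimension, quotes from \cite{BJR} the convergence of independence ratios of boxes and of tori, and constructs the colouring on a torus, then on $\Gamma^n$, and then on $\R^n$. We keep its outline: count points in a Cartesian power for the lower bound, and cover by random translates, as Erd\H{o}s and Rogers \cite{ER} did, for the upper bound. The induction and Dilworth's theorem are replaced by a labelling argument of Blokhuis and Wilbrink \cite{BW}, in the form used by Swanepoel \cite{Swan} for sets with few distances. The convergence theorem is replaced by the elementary inequalities \eqref{eq:sandwich}, which serve both bounds. The colouring comes from a single union bound in $\R^n$.

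\subsection{Cartesian products}

Let $\B_k(\lambda)=\{0,\lambda,\dots,k\lambda\}$. Products carry the maximum metric.

\begin{Theorem}\label{th:product}
Let $k,m,n\in\N$, let $\lambda_1,\dots,\lambda_m>0$, and put $\M=\B_k(\lambda_1)\times\dots\times\B_k(\lambda_m)$. Then
\[
\frac{(k+1)^n}{\sum_{i=0}^{m-1}\binom ni k^{n-i}}\le\chi(\R^n_\infty,\M)\le\left\lceil n\ln(k+1)\Big(\frac{k+1}{k}\Big)^n\right\rceil .
\]
In particular, $\chi(\R^n_\infty,\M)=\big(\frac{k+1}{k}+o(1)\big)^n$ as $n\to\infty$.
\end{Theorem}

This contains \cite[Theorem~5]{FKS} and the lower bound in \cite[Theorem~4]{FKS}. The argument of \cite{FKS} gives the displayed lower bound when some finite set is tiled by each of the $m$ progressions, and it needs approximate tilings otherwise. We use the same recurrence, but derive it from an inequality between indicator functions instead of a compression. We also count the points of $\B_k(\lambda_1)+\dots+\B_k(\lambda_m)$, a set used in \cite{FKS} for linearly independent differences, with their multiplicities. This makes approximate tilings unnecessary.

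\subsection{Infinite metric spaces}

Let $\g(q)=\{0,\,1,\,1+q,\,1+q+q^2,\,\dots\}$.

\begin{Theorem}\label{th:infinite}
Let $n\in\N$.
\begin{enumerate}
\item[(a)] If $0<q<\frac13$, then $\chi(\R^n_\infty,\g(q))>\log_2(n+1)$.
\item[(b)] If $0<q<\frac1{2n+1}$, then $\chi(\R^n_\infty,\g(q))\ge n+1$.
\end{enumerate}
\end{Theorem}

Part (a) strengthens \cite[Theorem~9]{FKS}, whose proof gives the bound $\log_3n$ for $q<1/32$. Part (b) is the lower bound in \cite[Theorem~8]{FKS}, proved there for $q\le2^{-n-2}$. It is sharp by \cite[Proposition~7]{FKS}.

The idea of growing a copy backwards, and inducting on a cube that misses a colour, is from \cite{FKS}. The choice of a monochromatic tail of largest scale appears in the two-colour planar argument of Frankl, Geh\'er, Sagdeev, and T\'oth \cite{FGST}. What is new is the last step of (a). In \cite{FKS} it uses the Sauer--Shelah lemma to glue exponentially many cubes together. We split the coordinates into two groups instead, and then one cube is enough.

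\medskip

Section~\ref{sec:prel} contains two short lemmas, and Section~\ref{sec:baton} deduces Theorem~\ref{th:baton} from them. Sections~\ref{sec:product} and~\ref{sec:infinite} prove Theorems~\ref{th:product} and~\ref{th:infinite}.

\section{Preliminaries}\label{sec:prel}

A finite or infinite sequence $\x^0,\x^1,\dots$ in $\R^n$ is a \emph{chain in direction $i$} if
\[
\|\x^s-\x^{s-1}\|=x^s_i-x^{s-1}_i>0
\]
for all consecutive terms. The triangle inequality then gives $\|\x^s-\x^u\|=x^s_i-x^u_i$ for all $u<s$. So \emph{a chain is isometric to its projection on the $i$-th axis}.

The first lemma is the argument of \cite{BW,Swan} mentioned above. It parallels Seidenberg's proof \cite{Seid} of the Erd\H{o}s--Szekeres theorem.

\begin{Lemma}\label{lem:chain}
Every finite nonempty $Y\subset\R^n$ contains a chain with at least $|Y|^{1/n}$ points.
\end{Lemma}

\begin{proof}
For $\x\in Y$, let $h_i(\x)$ be the largest number of points in a chain in $Y$ that has direction $i$ and ends at $\x$. Any two distinct points of $Y$ can be named $\x,\y$ so that $\|\y-\x\|=y_i-x_i$ for some $i$, and then $h_i(\y)>h_i(\x)$. Hence $(h_1,\dots,h_n)$ maps $Y$ injectively into $[h]^n$, where $h$ is the size of the largest chain in $Y$.
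\end{proof}

The second lemma is one half of \cite[Lemma~12]{FKS}.

\begin{Lemma}\label{lem:proj}
Every copy of a baton $\B$ in $\R^n_\infty$ projects on some axis onto a set $x+\B$ or $x-\B$.
\end{Lemma}

\begin{proof}
Let $\x^s$ be the point corresponding to $\sigma_s$, and choose $i$ with $|x^k_i-x^0_i|=\sigma_k$. The $k$ increments $x^s_i-x^{s-1}_i$ add up to $\pm\sigma_k$, and their absolute values are at most $\sigma_s-\sigma_{s-1}$. So all these bounds are attained, and all the increments have the same sign.
\end{proof}

\section{Batons: proof of Theorem~\ref{th:baton}}\label{sec:baton}

Let $w\in\N$ be the diameter of $S$. For $m\in\N$, let $A_m$ be a largest $S$-tr-free subset of $[m]^t$, and put $P_m=A_m+(m+w)\Z^t$. The translates of $A_m$ that make up $P_m$ are more than $w$ apart, so $P_m$ is $S$-tr-free and its density $|A_m|/(m+w)^t$ is at most $d$. On the other hand, an $S$-tr-free set has at most $|A_m|$ points in each translate of $[m]^t$, so its upper density is at most $|A_m|/m^t$. Thus
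\begin{equation}\label{eq:sandwich}
d\,m^t\le|A_m|\le d\,(m+w)^t .
\end{equation}
In particular, $d>0$.

\subsection{Lower bound}

Suppose that $\R^n$ is covered by $r$ sets that are $\B$-free, and put $X=\varphi^{-1}([m]^t)$. One of the sets contains at least $m^{tn}/r$ points of $X^n$. By Lemma~\ref{lem:chain}, at least $m^tr^{-1/n}$ of these points form a chain. This chain is isometric to its projection $Z\subset X$, so $Z$ contains no set $x\pm\B$. Hence $\varphi(Z)$ is an $S$-tr-free subset of $[m]^t$, and
\[
m^tr^{-1/n}\le|A_m|\le d\,(m+w)^t .
\]
Letting $m\to\infty$ gives $r\ge d^{-n}$.

\subsection{Upper bound}

\begin{Proposition}\label{prop:cover}
If an $S$-tr-free set $P\subset\Z^t$ is $\ell\Z^t$-periodic and has density $p>0$, then
\[
\chi(\R^n_\infty,\B)\le\big\lceil p^{-n}\,tn\ln\ell\big\rceil .
\]
\end{Proposition}

\begin{proof}
Choose a representative $\omega$ of each coset of $\Gamma$ in $\R$, and define $\psi:\R\to\Z^t$ by $\psi(\omega+\gamma)=\varphi(\gamma)$ for $\gamma\in\Gamma$. Then $\psi(x\pm\B)=\psi(x)\pm S$ for all $x\in\R$. So, by Lemma~\ref{lem:proj}, the set
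\[
C_\vv=\{\x\in\R^n:\psi(x_i)\in P+v_i\text{ for all }i\in[n]\}
\]
is $\B$-free for every choice of $\vv=(v_1,\dots,v_n)$ with $v_i\in[\ell]^t$.

Pick $r=\lceil p^{-n}tn\ln\ell\rceil$ such $\vv$ uniformly and independently. A given point $\x$ lies in none of the $r$ sets $C_\vv$ with probability $(1-p^n)^r$. This event depends on $\x$ only through $\psi(x_1),\dots,\psi(x_n)$ modulo $\ell$, which leaves $\ell^{tn}$ cases. Since $\ell^{tn}(1-p^n)^r<\ell^{tn}e^{-rp^n}\le1$, some choice covers $\R^n$.
\end{proof}

Apply the proposition to $P_n$. Here $\ell=n+w$, and \eqref{eq:sandwich} gives $p^{-n}\le(1+w/n)^{tn}d^{-n}\le e^{tw}d^{-n}$. Therefore
\[
\chi(\R^n_\infty,\B)\le\big\lceil e^{tw}\,tn\ln(n+w)\,d^{-n}\big\rceil,
\]
and Theorem~\ref{th:baton} is proved. \qed

\section{Cartesian products: proof of Theorem~\ref{th:product}}\label{sec:product}

The space $\M$ contains a scaled copy of $\B_k(1)$. So the upper bound is Proposition~\ref{prop:cover} with $\B=\B_k(1)$, $\Gamma=\Z$, and $P=\Z\setminus(k+1)\Z$.

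For the lower bound, assume that $\lambda_1\ge\dots\ge\lambda_m$. Put $\M_j=\B_k(\lambda_1)\times\dots\times\B_k(\lambda_j)$, and let $\M_0$ be a point. Let
\[
\xi=u_1\lambda_1+\dots+u_m\lambda_m,
\]
where the $u_i$ are independent and uniform on $[k]_0$. Let $\mu_n$ be the distribution of a vector of $n$ independent copies of $\xi$. It has finite support, so every set is measurable. Write $f(n,j)$ for the maximum of $\mu_n(A)$ over all $\M_j$-free sets $A\subset\R^n$.

\begin{Lemma}\label{lem:rec}
For $n\ge1$ and $j\in[m]$, we have $(k+1)f(n,j)\le kf(n-1,j)+f(n-1,j-1)$.
\end{Lemma}

\begin{proof}
Let $A\subset\R^n$ be $\M_j$-free. In the last coordinate, condition on all $u_i$ with $i\ne j$. This coordinate becomes uniform on some translate $a+\B_k(\lambda_j)$. The conditional probability of $A$ is then $\frac1{k+1}\sum_{s=0}^k\mu_{n-1}(A_s)$, where
\[
A_s=\{\y\in\R^{n-1}:(\y,a+s\lambda_j)\in A\}.
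\]
We have the pointwise inequality
\[
\sum_{s=0}^k\mathbf 1_{A_s}\le\mathbf 1_{A_0\cap\dots\cap A_k}+\sum_{s=1}^k\mathbf 1_{A_{s-1}\cup A_s}.
\]
Indeed, both sides equal $k+1$ on the intersection. At a point outside some $A_u$, compare $A_s$ with $A_s\cup A_{s+1}$ for $s<u$, and with $A_{s-1}\cup A_s$ for $s>u$.

The intersection is $\M_{j-1}$-free, because its product with $a+\B_k(\lambda_j)$ lies in $A$. Each union $A_{s-1}\cup A_s$ is $\M_j$-free. To see this, lift the points of a copy of $\M_j$ to $A$, using the last coordinates $a+(s-1)\lambda_j$ and $a+s\lambda_j$. All nonzero distances in $\M_j$ are at least $\lambda_j$, so the lifted set would still be a copy.

Integrating the inequality against $\mu_{n-1}$ and averaging over $a$ proves the lemma.
\end{proof}

Clearly $f(n,0)=0$ and $f(0,j)\le1$. Induction on $n$ and Pascal's rule now give
\[
f(n,j)\le(k+1)^{-n}\sum_{i=0}^{j-1}\binom nik^{n-i}.
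\]
At least $1/f(n,m)$ sets that are $\M$-free are needed to cover $\R^n$, and this is the required bound. \qed

\section{Infinite metric spaces: proof of Theorem~\ref{th:infinite}}\label{sec:infinite}

Throughout this section $0<q<\frac13$ and $\tau_s=q^s/(1-q)$. An \emph{$s$-ray} is an infinite chain whose consecutive distances are $q^s,q^{s+1},\dots$. Thus a $0$-ray is a copy of $\g(q)$. If an $s$-ray has direction $i$ and starts at $\x$, then any point $\y$ with
\begin{equation}\label{eq:extend}
\|\x-\y\|=x_i-y_i=q^{s-1}
\end{equation}
can be put in front of it to give an $(s-1)$-ray.

An \emph{$m$-cube} is a closed axis-parallel cube of dimension $m$, possibly inside a larger space. We call it \emph{$r$-rich} if every colouring of it with at most $r$ colours has a monochromatic $0$-ray. Every cube, even a point, is vacuously $0$-rich.

\subsection{Finding a tail}

\begin{Lemma}\label{lem:tail}
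Let $r\ge1$, and suppose that $m$-cubes of side $2$ are $(r-1)$-rich. If $a>\tau_1$, then every $r$-colouring of $[-a,a]^{m+1}$ has a monochromatic $1$-ray.
\end{Lemma}

\begin{proof}
By scaling, an $m$-cube of side at least $2q^s$ that misses a colour contains a monochromatic $s$-ray. Put $\varepsilon=a-\tau_1$ and $K_s=[-\varepsilon-\tau_s,\varepsilon+\tau_s]^{m+1}$, so that $K_1$ is the given cube.

We first show that for some $s\ge1$, the cube $K_s$ contains a monochromatic $s$-ray. Choose $J\ge1$ with $\tau_J\le\varepsilon$. The cubes $F_u=\{-\tau_u\}\times[0,q^u]^m$, $u\ge J$, lie in every $K_s$. If each of them has a point of the first colour, these points form a $J$-ray. Otherwise some $F_u$ misses that colour, and it contains a monochromatic $(u+1)$-ray because $q^u\ge2q^{u+1}$.

Now take the least such $s$, and suppose that $s>1$. The solutions of \eqref{eq:extend} for our ray form an $m$-cube $F\subset K_{s-1}$ of side $2q^{s-1}$. If $F$ has a point of the colour of the ray, this point extends the ray. If not, then $F$ misses a colour. In both cases $K_{s-1}$ contains a monochromatic $(s-1)$-ray, a contradiction.
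\end{proof}

\subsection{Proof of part (a)}

We show by induction on $r\ge0$ that $(2^r-1)$-cubes of side $2$ are $r$-rich. Taking $r=\lfloor\log_2(n+1)\rfloor$ then gives (a).

Let $r\ge1$ and $m=2^{r-1}-1$. Consider an $r$-colouring of the $(2^r-1)$-cube
\[
Q=\big[-\tfrac32,\tfrac12\big]^{m+1}\times[-1,1]^m .
\]
Since $\tau_1<\frac12$, Lemma~\ref{lem:tail} gives a monochromatic $1$-ray in $[-\frac12,\frac12]^{m+1}\times\{0\}^m$. Let it start at $(\x,\mathbf 0)$ and have direction $i\le m+1$, and let $\mathbf e_i$ be the $i$-th basis vector of $\R^{m+1}$. Every point of the $m$-cube
\[
F=\{\x-\mathbf e_i\}\times[-1,1]^m\subset Q
\]
extends the ray to a $0$-ray. If $F$ has a point of the colour of the ray, we are done. Otherwise $F$ uses at most $r-1$ colours, and the induction hypothesis applies to it. \qed

\subsection{Proof of part (b)}

Put $a=\frac1{2n}$, so that the assumption on $q$ says $\tau_1<a$. We show by induction on $r\in[n]_0$ that $r$-cubes of side $1+2ar$ are $r$-rich. The case $r=n$ gives (b).

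Let $r\ge1$ and $L=1+2a(r-1)$, and note that $1\le L\le2-2a$. Consider an $r$-colouring of $Q=[-1-a,L-1+a]^r$. By Lemma~\ref{lem:tail}, the cube $[-a,a]^r\subset Q$ contains a monochromatic $1$-ray. Let it start at $\x$ and have direction $i$. The conditions
\[
y_i=x_i-1,\qquad -1+a\le y_l\le L-1+a\quad(l\ne i)
\]
define an $(r-1)$-cube $F\subset Q$ of side $L$. Its points satisfy $|y_l|\le1-a$ for $l\ne i$, so each of them extends the ray to a $0$-ray. As before, either $F$ has a point of the colour of the ray, or the induction hypothesis applies to $F$. \qed

\section{Concluding remarks}

Two questions from \cite{FKS} are not settled by these arguments. The first asks for the base of the exponent for a product of arbitrary batons. Lemma~\ref{lem:rec} relies on the fact that consecutive slices are no further apart than the smallest distance in the forbidden space, and this fails for batons with unequal gaps.

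The second asks whether $\chi(\R^n_\infty,\g(q))=n+1$ for a fixed small $q$ and all $n$. Each new colour costs us either a doubling of the dimension, as in part (a), or an increase of about $2q$ in the side of the cube, as in part (b). We do not know how to avoid both costs at once.

\begin{thebibliography}{99}

\bibitem{BW} A. Blokhuis, H. A. Wilbrink, \emph{Alternative proof of Sine's theorem on the size of a regular polygon in $\R^n$ with the $\ell_\infty$-metric}, Discrete Comput. Geom. 7 (1992), 433--434.

\bibitem{BJR} B. Bollob\'as, S. Janson, O. Riordan, \emph{On covering by translates of a set}, Random Structures Algorithms 38 (2011), 33--67.

\bibitem{E1} P. Erd\H{o}s, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer, E. G. Straus, \emph{Euclidean Ramsey theorems I}, J. Combin. Theory Ser. A 14 (1973), 341--363.

\bibitem{E2} P. Erd\H{o}s, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer, E. G. Straus, \emph{Euclidean Ramsey theorems II}, in: Infinite and Finite Sets, Colloq. Math. Soc. J\'anos Bolyai 10 (1975), 529--557.

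\bibitem{ER} P. Erd\H{o}s, C. A. Rogers, \emph{Covering space with convex bodies}, Acta Arith. 7 (1962), 281--285.

\bibitem{FGST} N. Frankl, P. Geh\'er, A. Sagdeev, G. T\'oth, \emph{Monochromatic infinite sets in Minkowski planes}, arXiv:2308.08840.

\bibitem{FKS} N. Frankl, A. Kupavskii, A. Sagdeev, \emph{Max-norm Ramsey theory}, European J. Combin. 118 (2024); arXiv:2111.08949.

\bibitem{KS} A. Kupavskii, A. Sagdeev, \emph{All finite sets are Ramsey in the maximum norm}, Forum Math. Sigma 9 (2021), e55; arXiv:2008.02008.

\bibitem{KSF} A. Kupavskii, A. Sagdeev, N. Frankl, \emph{Infinite sets can be Ramsey in the Chebyshev metric}, Russian Math. Surveys 77 (2022), 549--551.

\bibitem{Seid} A. Seidenberg, \emph{A simple proof of a theorem of Erd\H{o}s and Szekeres}, J. London Math. Soc. 34 (1959), 352.

\bibitem{Soifer} A. Soifer, \emph{The Mathematical Coloring Book}, Springer, New York, 2009.

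\bibitem{Swan} K. J. Swanepoel, \emph{Cardinalities of $k$-distance sets in Minkowski spaces}, Discrete Math. 197/198 (1999), 759--767; arXiv:0712.0953.

\end{thebibliography}

\end{document}
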